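\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\ma}{\bv{A}}
\newcommand{\mb}{\bv{B}}
\newcommand{\mI}{\bv{I}}
\newcommand{\mSigma}{\bv{\Sigma}}
\newcommand{\mGamma}{\bv{\Gamma}}
\newcommand{\mLambda}{\bv{\Lambda}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\solve}{\mathrm{solve}}
\newcommand{\otilde}{\widetilde{O}}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Faster Eigenvector Computation via Two-Sided Sampling,\\ and a Lower Bound for Linear Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
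\maketitle

\begin{abstract}
We study the cost of finding a unit vector $x$ with $x^\top\ma^\top\ma x\ge(1-\epsilon)\lambda_1(\ma^\top\ma)$ for a matrix $\ma\in\R^{n\times d}$ with $\nnz(\ma)$ nonzeros, stable rank $\sr(\ma)$ and relative eigengap $\gap$.
\begin{itemize}
\item \textbf{Faster Algorithm:} We solve the problem in time
\[
\otilde\left(\left[\nnz(\ma)+\frac{\nnz(\ma)^{3/4}\sr(\ma)^{1/2}}{\sqrt{\gap}}\right]\log\frac1\epsilon\right)
\le\otilde\left(\left[\nnz(\ma)+\frac{\sr(\ma)^2}{\gap^2}\right]\log\frac1\epsilon\right).
\]
This replaces $d\cdot\sr(\ma)$ by $\sr(\ma)^2$ in both running times of Garber, Hazan, Jin, Kakade, Musco, Netrapalli and Sidford. The algorithm needs no spectral information and no fast matrix multiplication. When $\epsilon>\gap$, the bounds hold with $\epsilon$ in place of $\gap$.

\item \textbf{Lower Bound:} The algorithm can also be run with $\otilde\big([n+d+(n+d)^{3/4}\sr(\ma)^{1/4}/\sqrt{\gap}]\log\frac1\epsilon\big)$ scalar linear measurements of $\ma$. For $\epsilon=\Theta(\gap)$ we show that this is optimal up to logarithmic factors, among all adaptive randomized algorithms, whenever the last term exceeds $n+d$ by a factor between a large constant and $\sr(\ma)^{1/5}$. In this model the exponent $3/4$ cannot be improved.
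\end{itemize}
The algorithm reduces each shift-and-invert step to a linear system of dimension $\otilde(\sr(\ma))$, whose matrix has an unbiased estimator built from small random submatrices of $\ma$. The lower bound tracks a partial trace of the projection onto the measurements made so far.
\end{abstract}

\section{Introduction}

The top eigenvector of $\mSigma=\ma^\top\ma$ is the first principal component of the data matrix $\ma$, and computing it is the basic step of most spectral methods. The Lanczos method does this in $\otilde(1/\sqrt{\gap})$ passes over $\ma$. Garber et al.\ \cite[Theorems 16 and 17]{GHJ16} showed that shift-and-invert preconditioning with a stochastic variance reduced gradient (SVRG) solver can be much faster. Up to logarithmic factors, their two running times are
\begin{equation}\label{eq:old}
\nnz(\ma)+\frac{d\sr(\ma)}{\gap^2}
\qquad\text{and}\qquad
\nnz(\ma)+\frac{\nnz(\ma)^{3/4}(d\sr(\ma))^{1/4}}{\sqrt{\gap}}.
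\end{equation}

These bounds raise two questions. The first is whether the factor $d$ is needed, since at most $2\sr(\ma)$ eigenvalues of $\mSigma$ lie within a factor of two of the largest. The second is whether the exponents are right. For least squares regression, the same stochastic methods depend linearly on the condition number, not quadratically, and their accelerated versions have exponent $1/2$ in place of $3/4$.

We show that $d$ can be replaced by $\sr(\ma)$ for every matrix. We also show that the regression exponents are out of reach for algorithms that are charged for each linear measurement they take of $\ma$.

\subsection{Our Approach}

As in \cite{GHJ16}, the task is to solve systems in $\mb=\lambda\mI-\mSigma$, where $\lambda$ exceeds the top eigenvalue by a factor $1+\Theta(\gap)$. Scale so that $\lambda=1$ and write $r=\sr(\ma)$. SVRG takes about $r/\gap^2$ steps, each of which updates a vector of length $d$. To remove $d$ one would like to sample columns as well as rows. However, a single sample that is accurate to within $\gap$ has about $r/\gap^2$ rows and columns, and so $r^2/\gap^4$ entries.

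We use only samples of \emph{constant} accuracy. Let $\bv R$ consist of $\otilde(r)$ rescaled rows of $\ma$, chosen so that $\bv E=\mSigma-\bv R^\top\bv R$ has norm at most $1/4$. Then $\mb=(\mI-\bv E)-\bv R^\top\bv R$ is a low rank update of a well-conditioned matrix. By the Woodbury identity, it is enough to solve systems in
\[
\mI-\bv R(\mI-\bv E)^{-1}\bv R^\top=\mI-\sum_{k\ge0}\bv R\bv E^k\bv R^\top,
\]
which has dimension $\otilde(r)$. We never form this matrix. Each term of the series is a product of copies of $\ma$, $\ma^\top$ and diagonal matrices. Placing an independent sampling matrix between consecutive factors leaves the expectation unchanged and turns each factor into an $\otilde(r)\times\otilde(r)$ submatrix. We show that the second moments of the sampled terms still decay geometrically. This gives an unbiased product of constant relative variance in time $\otilde(r^2)$, and SVRG needs only $\otilde(1/\gap^2)$ such products.

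For the lower bound we plant a vector $v$ in a tall Gaussian matrix, at a strength $1+\delta$ times the threshold where it separates an eigenvalue. We summarize the first $t$ measurements by a matrix $0\preceq\mGamma_t\preceq\mI$, where $x^\top\mGamma_tx$ is the fraction of the vector $\ma x$ that has been measured. The algorithm's information about $v$ is bounded in terms of $v^\top\mGamma_tv$, and conversely. These two bounds agree up to a factor $1+O(\delta)$, which forces $\mGamma_t$ to act on $v$ almost as a projection. But $n/2$ further measurements change $\mGamma_t$ by at most $1/2$ in norm, and two nested projections at that distance are equal. So the information grows by only a factor $1+O(\delta)$ in every $n/2$ measurements.

\subsection{Our Results}

Theorem~\ref{thm:main} computes an $\epsilon$ approximate top eigenvector in time
\[
\otilde\left(\left[\nnz(\ma)+\frac{\nnz(\ma)^{3/4}\sr(\ma)^{1/2}}{\sqrt{\max\{\gap,\epsilon\}}}\right]\log\frac1\epsilon\right).
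\]
The gap dependent terms in \eqref{eq:old} improve by factors of $d/\sr(\ma)$ and $(d/\sr(\ma))^{1/4}$ respectively, at the price of additional logarithmic factors. The time is nearly linear once $\gap\ge\sr(\ma)/\sqrt{\nnz(\ma)}$. For example, a dense $d\times d$ matrix with $\sr(\ma)=\sqrt d$ and $\gap=1/\sqrt d$ takes time $\otilde(d^2)$, where \eqref{eq:old} gives $\otilde(d^{2.125})$ and Lanczos gives $\otilde(d^{2.25})$.

Theorem~\ref{thm:meas} bounds the number of linear measurements that the algorithm needs, and Theorem~\ref{thm:lower} proves the lower bound
\[
\Omega\left(\min\left\{\frac{(n+d)^{3/4}r^{1/4}}{\sqrt{\gap}},\ (n+d)\,r^{1/5}\right\}\log r\right)
\]
for stable rank at most $r$ and $\gap$ below a small multiple of $\sqrt{r/(n+d)}$. The two bounds match up to logarithmic factors when the first term is the minimum. In the corresponding range, our running time is optimal among methods that multiply vectors by submatrices with sides at least $r$. We also obtain an $\Omega(k^{3/4}\log d/\sqrt{\gap})$ query bound for the top eigenvector of a sum of $k$ positive semidefinite matrices (Section~\ref{sec:consequences}).

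The lower bound has two limitations. It does not apply to unrestricted running time, since the dense $n\times d$ hard instances can be solved in time $\otilde(nd^{\omega-1})$ and the matrix multiplication exponent $\omega$ may equal $2$. It also stops growing at $(n+d)r^{1/5}$. We do not know whether this cap can be raised to $(n+d)r$, which is the number of entries in the hard instance.

\subsection{Previous Work}

\subsubsection*{Eigenvector Algorithms}

Shamir \cite{Sha15} applied the variance reduction of \cite{JZ13} to eigenvector computation, and \cite{GHJ16} obtained \eqref{eq:old}. To our knowledge, the only later improvement to these bounds is that of Gupta and Sidford \cite{GS18}. They replace $d\sr(\ma)$ by $\sr(\ma)(s+\sqrt{s\cdot\sr(\ma)})$ when every row $a$ satisfies $\norm a_1^2\le s\norm a_2^2$. Their bound is \eqref{eq:old} in the worst case $s=d$. Ours is smaller for $s>\sr(\ma)$, and theirs remains preferable for $s<\sr(\ma)$. See Table~\ref{tab:runtime}. We do not address the online problem that is also studied in \cite{GHJ16}.

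\begin{table}[h]
\def\arraystretch{1.4}
\centering
\begin{tabular}{|c|c|c|}
\hline
\textbf{Algorithm}&\textbf{Runtime}&\textbf{Nearly linear when}\\
\hline
Lanczos&$N/\sqrt{\gap}$&$\gap=\Omega(1)$\\
\hline
Shift-and-invert with SVRG \cite{GHJ16}&$N+N^{3/4}(dr)^{1/4}/\sqrt{\gap}$&$N\ge dr/\gap^2$\\
\hline
Numerical sparsity $s$ \cite{GS18}&$N+N^{3/4}(rs+r\sqrt{rs})^{1/4}/\sqrt{\gap}$&$N\ge(rs+r\sqrt{rs})/\gap^2$\\
\hline
\textbf{Theorem~\ref{thm:main}}&$N+N^{3/4}r^{1/2}/\sqrt{\gap}$&$N\ge r^2/\gap^2$\\
\hline
\end{tabular}
\caption{Running times without logarithmic factors, where $N=\nnz(\ma)$ and $r=\sr(\ma)$.}
\label{tab:runtime}
\end{table}

Sampling both rows and columns by squared norm goes back to \cite{FKV04}. It underlies quantum-inspired algorithms such as \cite{BT24} and sublinear time eigenvalue and eigenvector estimation \cite{SW25,MWW26,BMR26}. The eigenvalue algorithms read $\otilde(1/\eta^4)$ entries for error $\eta\norm\ma_F$, which is $\otilde(\sr(\ma)^2/\gap^4)$ at the accuracy we need. The Woodbury identity is combined with sketching in recent linear system solvers \cite{DMY25,DS25}. Estimating a Neumann series from independent samples is an idea of von Neumann and Ulam \cite{FL50}, used in optimization by \cite{ABH17}. What we add is the reduced system above and a bounded variance estimator for it. Our outer loop, including the shift search and the use of acceleration \cite{FGKS15,LMH15}, follows \cite{GHJ16}.

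\subsubsection*{Lower Bounds}

Simchowitz, El Alaoui and Recht \cite{SER18} proved that $\Omega(\log d/\sqrt{\gap})$ matrix-vector products are necessary when $d$ is polynomially large in $1/\gap$. We take from them the plan of planting a spike just above the phase transition and bounding the growth of information about it, which they trace to \cite{PW13}. Our bound allows arbitrary linear measurements and captures the dependence on the aspect ratio, which is the source of the exponent $3/4$. A bound of $\Omega(d)$ matrix-vector products for very small gaps is in \cite{BHSW20}. For general linear measurements, \cite{LW16} treats nonadaptive estimation of the spectral norm, and \cite{KW23} gives tradeoffs between measurements and rounds of adaptivity. The exponent $3/4$ also appears in lower bounds for minimizing average smooth finite sums by methods whose iterates stay in the span of past oracle answers \cite{ZG19,HXZ21}.

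\subsection{Paper Organization}
\begin{description}
\item[Section \ref{sec:prelim}] Fix notation and the two cost models.
\item[Section \ref{sec:framework}] Reduce a shifted system to a small one and construct the estimator.
\item[Section \ref{sec:offline}] Solve the small system and prove the main upper bounds.
\item[Section \ref{sec:lower}] Prove the lower bound for adaptive linear measurements.
\end{description}

\section{Preliminaries}\label{sec:prelim}

Matrices are written in bold. We write $\norm\cdot$ for the Euclidean and spectral norms, $\preceq$ for the positive semidefinite order, and $e_i$ for the standard basis vectors. We let $\norm x_{\mb}^2=x^\top\mb x$ and $\langle\bv Q,\ma\rangle=\tr(\bv Q^\top\ma)$. Logarithms are natural unless a base is shown.

\subsection{The Problem}

The input $\ma\in\R^{n\times d}$ has rows $a_1,\dots,a_n$, and $d\ge2$. The matrix $\mSigma=\ma^\top\ma$ has eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and top eigenvector $v_1$. We set $\gap=(\lambda_1-\lambda_2)/\lambda_1$ and $\sr(\ma)=\norm\ma_F^2/\lambda_1\in[1,\min\{n,d\}]$. An \emph{$\epsilon$ approximate top eigenvector} is a unit vector $x$ with $x^\top\mSigma x\ge(1-\epsilon)\lambda_1$.

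\subsection{Cost Models}

\emph{Time} counts exact arithmetic operations and draws of random numbers. Our algorithms first delete zero rows and columns, so $n,d\le\nnz(\ma)$. They also sort each row by column index, so that any entry can be read in time $O(\log d)$.

A \emph{linear measurement} is a number $\langle\bv Q,\ma\rangle$, where the algorithm chooses $\bv Q\in\R^{n\times d}$ as a measurable function of its random seed and of all earlier answers. In this model other computation is free. Multiplying a vector by a submatrix of $\ma$ or $\ma^\top$ costs one measurement per coordinate of the result.

\subsection{Sampling Matrices}

Let $p$ be a probability vector with positive entries. A \emph{$(p,m)$ sampling matrix} is a diagonal matrix $\bv S=\frac1m\sum_{t=1}^m e_{i_t}e_{i_t}^\top/p_{i_t}$, where $i_1,\dots,i_m$ are independent draws from $p$. It has at most $m$ nonzero entries, and $\E\bv S=\mI$.

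\begin{lemma}[Sampling Variance]\label{lem:sample}
For any fixed matrix $\bv C$ and vector $z$,
\[
\E\norm{\bv{CS}z}^2-\norm{\bv Cz}^2=\E\norm{\bv C(\bv S-\mI)z}^2\le\frac1m\sum_i\frac{\norm{\bv Ce_i}^2}{p_i}z_i^2.
\]
\end{lemma}
\begin{proof}
The vector $\bv{CS}z$ is the average of $m$ independent copies of $z_i\bv Ce_i/p_i$ with $i\sim p$. Each copy has mean $\bv Cz$ and second moment $\sum_i\norm{\bv Ce_i}^2z_i^2/p_i$.
\end{proof}

\section{Algorithmic Framework}\label{sec:framework}

In Section~\ref{sec:reduce} we reduce a system in $\mb=\lambda\mI-\mSigma$ to one of dimension $\otilde(\sr(\ma))$. In Section~\ref{sec:estimator} we show how to estimate products with the reduced matrix. Throughout, we are given $\lambda>0$ and $\mu\in(0,1]$ with $\mb\succeq\mu\lambda\mI$. After dividing $\ma$ by $\sqrt\lambda$ we may assume
\[
\mb=\mI-\mSigma\succeq\mu\mI,\qquad\norm\ma\le1,\qquad\norm\ma_F^2\le\sr(\ma).
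\]

\subsection{The Reduced System}\label{sec:reduce}

Let $F=2\norm\ma_F^2$ and $p_i=\norm{a_i}^2/\norm\ma_F^2$. Draw a $(p,m_0)$ sampling matrix $\bv S_0$ with $m_0=\lceil35F\log(20d)\rceil$. Let $\bv R$ consist of the at most $m_0$ nonzero rows of $\bv S_0^{1/2}\ma$, and note that $\norm{\bv R}_F=\norm\ma_F$. Let $q$ be the probability vector with $q_j$ proportional to $\norm{\ma e_j}^2+\norm{\bv Re_j}^2$. We use only the following properties of $F$, $p$ and $q$:
\begin{equation}\label{eq:probs}
\norm{a_i}^2\le Fp_i,\qquad\norm{\ma e_j}^2+\norm{\bv Re_j}^2\le Fq_j,\qquad F=O(\sr(\ma)).
\end{equation}
With $L=\lceil\log_4(1/\mu)\rceil+1$, define
\[
\bv E=\mSigma-\bv R^\top\bv R=\ma^\top(\mI-\bv S_0)\ma,\qquad
\bv P=\sum_{k=0}^L\bv E^k,\qquad
\bv M=\bv{RPR}^\top.
\]
Both $\bv P$ and $\bv M$ can be applied exactly using $O(L)$ products with $\ma$ and $\ma^\top$.

\begin{lemma}[Coarse Row Sample]\label{lem:coarse}
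With probability at least $9/10$ we have $\norm{\bv E}\le1/4$, and hence $\norm{\bv R}^2\le5/4$.
\end{lemma}
\begin{proof}
The matrix $-\bv E$ is the average of $m_0$ independent copies of $\bv X=a_ia_i^\top/p_i-\mSigma$. By \eqref{eq:probs}, $\E\bv X=0$, $\norm{\bv X}\le F$ and $\E\bv X^2\preceq F\mSigma\preceq F\mI$. The matrix Bernstein inequality \cite[Theorem 6.1.1]{Tro15} gives $\Pr[\norm{\bv E}>t]\le2d\exp\big(-\frac{m_0t^2/2}{F+Ft/3}\big)$. At $t=1/4$ this is at most $1/10$.
\end{proof}

\begin{lemma}[Reduction to a Small System]\label{lem:reduce}
Suppose $\norm{\bv E}\le1/4$. Then $0\preceq\bv M\preceq(1-\mu/2)\mI$. Moreover, given $b\in\R^d$, let $c=\bv{RP}b$ and let $y$ satisfy $\norm{c-(\mI-\bv M)y}\le\norm c/10$. Then $x=\bv P(b+\bv R^\top y)$ satisfies $\norm{b-\mb x}\le\norm b/2$.
\end{lemma}
\begin{proof}
We have $\bv P^{-1}=(\mI-\bv E)(\mI-\bv E^{L+1})^{-1}$ and $\norm{\bv E^{L+1}}\le\mu/16$. Therefore
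\[
\norm{\bv P^{-1}-(\mI-\bv E)}\le\frac54\cdot\frac{\mu}{15}=\frac\mu{12}
\qquad\text{and}\qquad
\frac23\mI\preceq\bv P^{-1}\preceq\frac43\mI.
\]
Let $\widetilde\mb=\bv P^{-1}-\bv R^\top\bv R$. Since $\mb=(\mI-\bv E)-\bv R^\top\bv R$, we get $\norm{\widetilde\mb-\mb}\le\mu/12$, and so $\widetilde\mb\succeq\frac{11}{12}\mu\mI\succeq\frac\mu2\bv P^{-1}$. Multiplying by $\bv P^{1/2}$ on both sides gives $\bv P^{1/2}\bv R^\top\bv{RP}^{1/2}\preceq(1-\mu/2)\mI$. This matrix has the same nonzero eigenvalues as $\bv M$, which proves the first claim.

For the second claim, direct substitution gives
\[
b-\widetilde\mb x=-\bv R^\top y+\bv R^\top\bv{RP}(b+\bv R^\top y)=\bv R^\top\big(c-(\mI-\bv M)y\big).
\]
Thus $\norm{b-\widetilde\mb x}\le\frac1{10}\norm{\bv R}^2\norm{\bv P}\norm b\le\frac15\norm b$. It follows that $\norm x\le\frac{12}{11\mu}\cdot\frac65\norm b$, and
$\norm{b-\mb x}\le\frac15\norm b+\frac\mu{12}\norm x\le\frac12\norm b$.
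\end{proof}

\subsection{Estimating Products with the Reduced Matrix}\label{sec:estimator}

Fix $\bv S_0$ and let $m=\lceil64F\rceil$. Draw $(p,m)$ sampling matrices $\bv S_1,\dots,\bv S_L$ and $(q,m)$ sampling matrices $\bv D_0,\dots,\bv D_L$, all independently. Given $y$, define
\begin{equation}\label{eq:estimator}
z_0=\bv R^\top y,\qquad
z_k=\ma^\top(\bv S_k-\bv S_0)\ma\,\bv D_{k-1}z_{k-1},\qquad
\widehat{\bv M}y=\sum_{k=0}^L\bv{RD}_kz_k.
\end{equation}
The vectors $z_k\in\R^d$ appear only in the analysis. The algorithm computes the sparse vectors $\bv D_kz_k$.

\begin{theorem}[Two-Sided Estimator]\label{thm:estimator}
The vector $\widehat{\bv M}y$ can be computed with $O(L)$ products of vectors with $O(\sr(\ma)\log d)\times O(\sr(\ma))$ submatrices of $\ma$ or their transposes. If $\norm{\bv E}\le1/4$, then
\[
\E\,\widehat{\bv M}y=\bv My\qquad\text{and}\qquad\E\norm{\widehat{\bv M}y}^2\le9\norm y^2.
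\]
\end{theorem}
\begin{proof}
Each $\bv D_k$ has at most $m$ nonzeros and each $\bv S_k-\bv S_0$ has at most $m+m_0$. So $\bv D_kz_k$ is obtained from $\bv D_{k-1}z_{k-1}$ by two products with submatrices of size at most $(m+m_0)\times m$. Computing $\bv D_0z_0$, and each $\bv{RD}_kz_k$, takes one more. This proves the cost bound.

Let $\widehat{\bv E}_k=\ma^\top(\bv S_k-\bv S_0)\ma$, which is symmetric and has mean $\bv E$. By independence, $\E\,\bv{RD}_kz_k=\bv{RE}^k\bv R^\top y$, so the estimator is unbiased.

For the second moment, let $\bv W=\E\,\widehat{\bv E}_k^2$. By Lemma~\ref{lem:sample} and \eqref{eq:probs}, every $x$ satisfies
\begin{equation}\label{eq:W}
x^\top\bv Wx=\norm{\bv Ex}^2+\E\norm{\ma^\top(\bv S_k-\mI)\ma x}^2\le\norm{\bv Ex}^2+\tfrac1{64}\norm{\ma x}^2.
\end{equation}
In particular $\bv W\preceq\frac5{64}\mI$. We also need the diagonal of $\bv W$ to be dominated by $q$. By Cauchy--Schwarz,
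\[
\norm{\bv Ee_j}^2\le\big(\norm\ma\norm{\ma e_j}+\norm{\bv R}\norm{\bv Re_j}\big)^2\le\big(\norm\ma^2+\norm{\bv R}^2\big)Fq_j\le\tfrac94Fq_j.
\]
So \eqref{eq:W} gives $\bv W_{jj}\le3Fq_j$. Now apply Lemma~\ref{lem:sample} with $\bv C=\bv W^{1/2}$. For any fixed $z$,
\[
\E\norm{\widehat{\bv E}_k\bv D_{k-1}z}^2=\E\norm{\bv W^{1/2}\bv D_{k-1}z}^2\le\tfrac5{64}\norm z^2+\tfrac{3F}m\norm z^2\le\tfrac14\norm z^2.
\]
Since $z_{k-1}$ is independent of $(\bv S_k,\bv D_{k-1})$, induction gives $\E\norm{z_k}^2\le4^{-k}\cdot\frac54\norm y^2$. Lemma~\ref{lem:sample} with $\bv C=\bv R$ then gives
\[
\E\norm{\bv{RD}_kz_k}^2\le\left(\tfrac54+\tfrac1{64}\right)\E\norm{z_k}^2\le\tfrac94\cdot4^{-k}\norm y^2.
\]
By Minkowski's inequality, $(\E\norm{\widehat{\bv M}y}^2)^{1/2}\le\sum_{k\ge0}\frac32\,2^{-k}\norm y=3\norm y$.
\end{proof}

\section{Offline Eigenvector Computation}\label{sec:offline}

We solve the reduced system with SVRG in Section~\ref{sec:svrg} and accelerate the solver in Section~\ref{sec:accel}. Section~\ref{sec:power} turns the solver into an eigenvector algorithm.

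The first two steps use only the following setting. A symmetric matrix satisfies $0\preceq\bv M\preceq(1-\nu)\mI$ for a known $\nu\in(0,1/2]$. An exact product $\bv My$ costs $\mathcal T_1$. A fresh unbiased estimate $\widehat{\bv M}y$ with second moment at most $9\norm y^2$ costs $\mathcal T_2$. Adding two vectors costs $O(\min\{\mathcal T_1,\mathcal T_2\})$. For a right hand side $c$, let
\[
f(y)=\tfrac12y^\top(\mI-\bv M)y-c^\top y,\qquad f_{\gamma,y_0}(y)=f(y)+\tfrac\gamma2\norm{y-y_0}^2.
\]
The \emph{error} of a point for a function is its value minus the minimum value.

\subsection{SVRG Based Solver}\label{sec:svrg}

The next lemma is the usual SVRG argument \cite{JZ13,GHJ16}, specialized to a quadratic.

\begin{lemma}[Regularized Solver]\label{lem:svrg}
Let $\gamma\in[0,1]$, $\sigma=\nu+\gamma$ and $K\ge2$. From any starting point, the expected error for $f_{\gamma,y_0}$ can be reduced by a factor $K$ at cost $O\big((\mathcal T_1+\mathcal T_2/\sigma^2)\log(K/\nu)\big)$.
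\end{lemma}
\begin{proof}
The Hessian $\bv H=(1+\gamma)\mI-\bv M$ satisfies $\sigma\mI\preceq\bv H\preceq2\mI$. An epoch starts from a point $y$ and computes $h=-\nabla f_{\gamma,y_0}(y)$ exactly. The minimizer is $y+z^*$, where $z^*=\bv H^{-1}h$. With $\eta=\sigma/144$ and $z_0=0$, iterate
\[
z_{t+1}=z_t-\eta\big((1+\gamma)z_t-\widehat{\bv M}z_t-h\big),
\]
using a fresh estimate in each step. Then $z_{t+1}-z^*=(\mI-\eta\bv H)(z_t-z^*)+\eta(\widehat{\bv M}-\bv M)z_t$, and the last term has conditional mean zero. Conditioned on $z_t$,
\begin{align*}
\E\norm{z_{t+1}-z^*}^2&\le(1-\eta\sigma)^2\norm{z_t-z^*}^2+9\eta^2\norm{z_t}^2\\
&\le(1-\eta\sigma)\norm{z_t-z^*}^2+18\eta^2\norm{z^*}^2,
\end{align*}
where we used $\norm{z_t}^2\le2\norm{z_t-z^*}^2+2\norm{z^*}^2$ and $\eta(\sigma^2+18)\le\sigma$. Hence $\E\norm{z_t-z^*}^2\le(e^{-t\sigma^2/144}+\frac18)\norm{z^*}^2$, which is at most $\frac14\norm{z^*}^2$ for $t=\lceil300/\sigma^2\rceil$. The epoch returns $y+z_t$.

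Each epoch costs $O(\mathcal T_1+\mathcal T_2/\sigma^2)$ and divides the expected squared distance to the minimizer by four. The error lies between $\sigma/2$ and $1$ times this squared distance, so $O(\log(K/\nu))$ epochs suffice.
\end{proof}

\subsection{Accelerated Solver}\label{sec:accel}

\begin{lemma}[Theorem 1.1 of \cite{FGKS15}]\label{lem:appa}
Let $f$ be $\nu$-strongly convex and let $\gamma>2\nu$. Suppose a routine, given any $y_0$, returns a point whose expected error for $f_{\gamma,y_0}$ is smaller than that of $y_0$ by a factor $4\big(\frac{2\gamma+\nu}\nu\big)^{3/2}$. Then for $K\ge2$, the expected error for $f$ can be reduced by a factor $K$ using $O(\sqrt{\lceil\gamma/\nu\rceil}\log K)$ calls to the routine and as many vector operations.
\end{lemma}

\begin{lemma}[Solving the Reduced System]\label{lem:accel}
We can compute $y$ with $\E\norm{c-(\mI-\bv M)y}^2\le\norm c^2/1000$ at cost
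\[
O\left(\left[\mathcal T_1+\frac{\mathcal T_1^{3/4}\mathcal T_2^{1/4}}{\sqrt\nu}\right]\log^2\frac1\nu\right).
\]
\end{lemma}
\begin{proof}
The squared residual of $y$ is at most twice its error for $f$, and the error of $0$ is at most $\norm c^2/(2\nu)$. So it suffices to reduce the error by $K=1000/\nu$. An exact product is a valid estimate, so we may assume $\mathcal T_2\le\mathcal T_1$. Let $\gamma=\sqrt{\mathcal T_2/\mathcal T_1}\le1$.

If $\gamma\le2\nu$, then $\mathcal T_2/\nu^2\le4\mathcal T_1$ and we apply Lemma~\ref{lem:svrg} with no regularization. Otherwise Lemma~\ref{lem:svrg} implements the routine of Lemma~\ref{lem:appa} at cost $O(\mathcal T_1\log(1/\nu))$. It is called $O(\sqrt{\gamma/\nu}\log(1/\nu))$ times, which gives the bound.
\end{proof}

\begin{theorem}[Shifted System Solver]\label{thm:solver}
Suppose we are given $b\in\R^d$, $\lambda>0$ and $\mu\in(0,1]$ with $\mb=\lambda\mI-\mSigma\succeq\mu\lambda\mI$. In time
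\[
\left[\nnz(\ma)+\frac{\nnz(\ma)^{3/4}\sr(\ma)^{1/2}}{\sqrt\mu}\right]\cdot\log^{O(1)}\frac{2d}\mu
\]
we can compute $x$ such that $\norm{b-\mb x}\le\norm b/2$ with probability at least $4/5$.
\end{theorem}
\begin{proof}
Rescale so that $\lambda=1$. Draw $\bv S_0$ and prepare alias tables for sampling from $p$ and $q$, in time $O(\nnz(\ma)\log d)$. By Lemma~\ref{lem:coarse}, $\norm{\bv E}\le1/4$ with probability at least $9/10$. In that case Lemma~\ref{lem:reduce} and Theorem~\ref{thm:estimator} let us apply Lemma~\ref{lem:accel} with $c=\bv{RP}b$ and
\[
\nu=\mu/2,\qquad\mathcal T_1=O(L\nnz(\ma)),\qquad\mathcal T_2=O(L\sr(\ma)^2\log^2d).
\]
By Markov's inequality, the residual of its output is at most $\norm c/10$ with probability at least $9/10$. Lemma~\ref{lem:reduce} then gives $x$. All iteration counts are fixed in advance, so the time bound holds even when the procedure fails.
\end{proof}

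We call one run of this procedure an \emph{attempt}. Its success can be checked with one product by $\mSigma$. Let $\solve(b,\xi)$ run attempts on the current residual, adding each successful output to the current solution and discarding the others, until $\lceil\log_2(1/\xi)\rceil$ attempts have succeeded. Its output always satisfies
\begin{equation}\label{eq:solve}
\norm{b-\mb\,\solve(b,\xi)}\le\xi\norm b.
\end{equation}

\subsection{Shifted-and-Inverted Power Method}\label{sec:power}

We now reduce eigenvector computation to $\solve$. The reduction follows \cite[Sections 3, 6 and 8]{GHJ16}. We prove a version that finds the shift itself and treats $\epsilon\le\gap$ and $\epsilon>\gap$ together. Let $\alpha=1/100$.

\begin{lemma}[Inexact Power Method]\label{lem:power}
Let $0\preceq\bv C\preceq\mI$ be $d\times d$ and let $\zeta\in(0,1/2)$. There is $\xi=(\zeta/d)^{O(1)}$ with the following property. Using $O(\log(d/\zeta))$ calls to any routine that maps $x$ to within $\xi\norm x$ of $\bv Cx$, we can compute a unit vector $x$ and a number $\widehat\theta$ such that, with probability at least $1-\zeta$,
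\[
x^\top\bv Cx\ge\norm{\bv C}-\alpha\qquad\text{and}\qquad\big|\widehat\theta-\norm{\bv C}\big|\le\alpha.
\]
\end{lemma}
\begin{proof}
Apply the routine $t$ times to a uniformly random unit vector $x_0$ and normalize the result to obtain $x$. If the result is zero, take any unit vector. It suffices to show $x^\top\bv Cx\ge\norm{\bv C}-\alpha/2$, since one more call estimates $x^\top\bv Cx$ to within $\xi\le\alpha/2$. This is trivial if $\norm{\bv C}\le\alpha/2$, so assume otherwise.

With probability at least $1-\zeta$, the component of $x_0$ along a top eigenvector has magnitude at least $\zeta/\sqrt d$. Then $\norm{\bv C^tx_0}\ge(\alpha/2)^t\zeta/\sqrt d$. The fraction of $\norm{\bv C^tx_0}^2$ on eigenvalues below $(1-\alpha/8)\norm{\bv C}$ is at most $(1-\alpha/8)^{2t}d/\zeta^2$. This is at most $\alpha/8$ for some $t=O(\log(d/\zeta))$, and then $\bv C^tx_0$ has Rayleigh quotient at least $\norm{\bv C}-\alpha/4$.

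The computed vector is within $(1+\xi)^t-1$ of $\bv C^tx_0$. For a suitable $\xi=(\zeta/d)^{O(1)}$ this is at most $\frac\alpha{16}\norm{\bv C^tx_0}$. The normalized vectors then differ by at most $\alpha/8$, and their Rayleigh quotients by at most $\alpha/4$.
\end{proof}

\begin{algorithm}[h]
\caption{Top eigenvector of $\ma^\top\ma$ to accuracy $\epsilon$}\label{alg:main}
Set $\Delta=\norm\ma_F^2$ and $\lambda=2\Delta$. For phases $j=1,2,\dots$:
\begin{enumerate}
\item Let $\mb=\lambda\mI-\mSigma$, $\mu=\Delta/\lambda$, $\bv C=\Delta\mb^{-1}$ and $\zeta=2^{-j-3}d^{-10}$. Apply $\bv C$ through $\Delta\cdot\solve$.
\item Run Lemma~\ref{lem:power} on $\bv C$ to obtain $x$ and $\widehat\theta_1$. Run it on $(\mI-xx^\top)\bv C(\mI-xx^\top)$ to obtain a number $\widehat\theta_2$.
\item If $\widehat\theta_2\le1/10$, repeat the following $\lceil\log_2(1/\epsilon)\rceil$ times and then return $x$: replace $x$ by $x+\solve\big(\mSigma x-(x^\top\mSigma x)x,\ \mu/100\big)$ and normalize.
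\item Otherwise, if $\Delta\le\epsilon\lambda/4$, return $\solve(x,1/100)$, normalized.
\item Otherwise, replace $(\lambda,\Delta)$ by $(\lambda-\Delta/\widehat\theta_1+\Delta,\ \Delta/2)$.
\end{enumerate}
\end{algorithm}

\begin{theorem}[Shift-and-Invert with Two-Sided Sampling]\label{thm:main}
Let $\epsilon\in(0,1/2]$ and $\tau=\max\{\gap,\epsilon\}$. With probability at least $1-d^{-10}$, Algorithm~\ref{alg:main} returns an $\epsilon$ approximate top eigenvector in time
\[
\otilde\left(\left[\nnz(\ma)+\frac{\nnz(\ma)^{3/4}\sr(\ma)^{1/2}}{\sqrt\tau}\right]\log\frac1\epsilon\right)
\le\otilde\left(\left[\nnz(\ma)+\frac{\sr(\ma)^2}{\tau^2}\right]\log\frac1\epsilon\right),
\]
where $\otilde$ hides factors polynomial in $\log(d/\tau)$.
\end{theorem}
\begin{proof}
The failure probabilities of the calls to Lemma~\ref{lem:power} sum to at most $d^{-10}/4$. Assume that none fails. We show that every phase begins with
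\begin{equation}\label{eq:invariant}
\Delta\le\lambda-\lambda_1\le3\Delta.
\end{equation}
This holds initially because $\lambda_1\le\Delta$. Given \eqref{eq:invariant}, we have $\mb\succeq\mu\lambda\mI$, and the eigenvalues $\theta_i=\Delta/(\lambda-\lambda_i)$ of $\bv C$ satisfy $\theta_1\in[1/3,1]$. By \eqref{eq:solve}, $\Delta\cdot\solve(x,\xi)$ is within $\xi\norm x$ of $\bv Cx$, as Lemma~\ref{lem:power} requires. The second matrix in Step 2 has norm at least $\theta_2$ by interlacing. By Ky Fan's inequality its norm is at most $\theta_1+\theta_2-x^\top\bv Cx\le\theta_2+\alpha$. Thus
\begin{equation}\label{eq:theta2}
\theta_2-\alpha\le\widehat\theta_2\le\theta_2+2\alpha.
\end{equation}

\textbf{Step 3.} Here $\theta_2\le0.11\le\theta_1/3$. Let $\phi\in[0,\pi/2]$ be the angle between $x$ and the line through $v_1$. At the start $\sin^2\phi\le\alpha/(\theta_1-\theta_2)\le0.045$, so $\tan\phi\le1/4$. Let $b=\mSigma x-(x^\top\mSigma x)x$. Then $\norm b\le\norm{(\mSigma-\lambda_1\mI)x}\le\lambda_1\sin\phi$, and
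\[
x+\mb^{-1}b=(\lambda-x^\top\mSigma x)\mb^{-1}x=\kappa\,\frac{\bv Cx}{\theta_1},
\qquad\text{where }\kappa=\frac{\lambda-x^\top\mSigma x}{\lambda-\lambda_1}\ge1.
\]
By \eqref{eq:solve}, the computed vector differs from this by at most $\frac\mu{100}\norm b/\Delta\le\frac1{100}\sin\phi$. So the new angle $\phi'$ satisfies
\[
\tan\phi'\le\frac{\frac\kappa3\sin\phi+\frac1{100}\sin\phi}{\kappa\cos\phi-\frac1{100}\sin\phi}\le\frac12\tan\phi.
\]
At the end $\sin^2\phi\le\epsilon$, and so $x^\top\mSigma x\ge(1-\epsilon)\lambda_1$.

\textbf{Step 4.} Let $z=\bv Cx$. Then $\norm z\ge x^\top\bv Cx\ge0.32$ and $\norm z_\mb^2=\Delta x^\top\bv Cx\le\Delta\norm z^2/0.32$. The output is proportional to $\widetilde z=z+\bv Ch$ for some $\norm h\le0.01$. Since $\norm{\bv Ch}\le0.01$ and $\norm{\bv Ch}_\mb\le0.01\sqrt\Delta$, we get
\[
\frac{\norm{\widetilde z}_\mb}{\norm{\widetilde z}}\le\frac{1.77\norm z+0.01}{\norm z-0.01}\sqrt\Delta\le2\sqrt\Delta.
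\]
Its Rayleigh quotient for $\mSigma$ is therefore at least $\lambda-4\Delta\ge(1-\epsilon)\lambda\ge(1-\epsilon)\lambda_1$.

\textbf{Step 5.} We have $\lambda-\lambda_1=\Delta/\theta_1$ and $|\Delta/\widehat\theta_1-\Delta/\theta_1|\le\Delta\alpha/(\theta_1\widehat\theta_1)\le\Delta/10$. So the new shift exceeds $\lambda_1$ by between $0.9\Delta$ and $1.1\Delta$. This gives \eqref{eq:invariant} with $\Delta/2$ in place of $\Delta$.

\textbf{Running time.} If $\Delta\le\gap\cdot\lambda_1/13$, then $\theta_2\le1/13$ and \eqref{eq:theta2} triggers Step 3. If $\Delta\le\epsilon\lambda_1/13$, then Step 3 or Step 4 is triggered. Hence $\Delta\ge\tau\lambda_1/26$ throughout. So there are $O(\log(d/\tau))$ phases, and in each of them $\mu\ge\Delta/(\lambda_1+3\Delta)\ge\tau/29$.

In total, the calls to $\solve$ need $O(\log^3(d/\tau)+\log(d/\tau)\log(1/\epsilon))$ successful attempts. While \eqref{eq:invariant} holds, each attempt succeeds with probability at least $1/2$ conditioned on the past. By a Chernoff bound, the total number of attempts obeys the same asymptotic bound except with probability $d^{-10}/4$. Theorem~\ref{thm:solver} now gives the first running time. The second follows from $X^{3/4}Y^{1/4}\le X+Y$.
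\end{proof}

\begin{theorem}[Measurement Upper Bound]\label{thm:meas}
With $\epsilon$ and $\tau$ as above, an $\epsilon$ approximate top eigenvector can be found with probability at least $1-d^{-10}$ using
\[
\otilde\left(\left[n+d+\frac{(n+d)^{3/4}\sr(\ma)^{1/4}}{\sqrt\tau}\right]\log\frac1\epsilon\right)
\]
linear measurements, where $\otilde$ hides factors polynomial in $\log((n+d)/\tau)$.
\end{theorem}
\begin{proof}
Apart from products with vectors, Algorithm~\ref{alg:main} uses $\ma$ only to compute row and column norms. Multiplying $\ma$ and $\ma^\top$ by $O(\log(n+d))$ Gaussian vectors estimates all squared row and column norms of $\ma$ within a factor of two, except with probability $d^{-10}/4$. We do this once, which also identifies the zero rows and columns. We start $\Delta$ at twice the resulting estimate of $\norm\ma_F^2$. In each attempt we estimate the squared column norms of $\bv R$ in the same way, with failure probability $1/10$.

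Define $p$ and $q$ from the estimates. Then $\norm{a_i}^2\le4\norm\ma_F^2p_i$, so $\norm{\bv R}_F^2\le4\norm\ma_F^2$, and so $\norm{\ma e_j}^2+\norm{\bv Re_j}^2\le20\norm\ma_F^2q_j$. Thus \eqref{eq:probs} holds when $F$ is $40$ times the estimate of $\norm\ma_F^2$, and an attempt succeeds with probability at least $7/10$. Finally, apply Lemma~\ref{lem:accel} with costs counted in measurements: $\mathcal T_1=O(L(n+d))$ and, by Theorem~\ref{thm:estimator}, $\mathcal T_2=O(L\sr(\ma)\log d)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We describe the hard distribution in Section~\ref{sec:hard} and bound what measurements reveal about it in Section~\ref{sec:info}. Section~\ref{sec:consequences} states the resulting lower bounds.

\subsection{The Hard Distribution}\label{sec:hard}

Let $n\ge d$ and $d^{-1/5}\le\delta\le1/100$. Asymptotic statements refer to $d\to\infty$ and are uniform in $n$ and $\delta$. Set
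\[
w=\sqrt{d/n},\qquad\beta=(1+\delta)w,\qquad\theta=\sqrt{\beta/d},\qquad g_0=w\delta^2/10.
\]
Let $v$ be uniform on $\{\pm1\}^d$, and let $u\in\R^n$ and $\bv G\in\R^{n\times d}$ have standard Gaussian entries, all independent. The input is
\begin{equation}\label{eq:spike}
\ma=\bv G+\theta uv^\top.
\end{equation}
This is the spiked covariance model, whose phase transition is at $\beta=w$ \cite{BBP05}. We need a finite sample form of the transition, which we derive from the bidiagonal model as in \cite{BV13}.

We use two standard facts about an $n\times d$ standard Gaussian matrix $\bv Z$. First, $\norm{\bv Z}\le\sqrt n+\sqrt d+t$ with probability at least $1-e^{-t^2/2}$ \cite{DS01}. Second, for any fixed unit vector $\widehat v$ there are orthogonal $\bv U,\bv V$ with $\bv Ve_1=\widehat v$ such that $\bv U^\top\bv{ZV}$ is upper bidiagonal, with entry $(j,j)$ distributed as $\chi_{n-j+1}$ and entry $(j,j+1)$ as $\chi_{d-j}$ \cite{Sil85,DE02}.

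\begin{lemma}[Spectrum of the Hard Instance]\label{lem:spectrum}
With probability $1-o(1)$, the matrix \eqref{eq:spike} has $\lambda_1\ge n$ and $\gap\ge g_0$, and every $g_0$ approximate top eigenvector $x$ satisfies $(v^\top x)^2\ge\delta^2d/21$.
\end{lemma}
\begin{proof}
Condition on $v$ and let $\widehat v=v/\sqrt d$. The rows of $\ma$ are independent Gaussians with covariance $\mI+\beta\widehat v\widehat v^\top$. So $\ma=\bv Z(\mI+\beta\widehat v\widehat v^\top)^{1/2}$ with $\bv Z$ standard Gaussian, and every unit vector $x$ satisfies
\begin{equation}\label{eq:overlap}
\norm{\ma x}^2\le\norm{\bv Z}^2\big(1+\theta^2(v^\top x)^2\big).
\end{equation}
Restricting to $x\perp v$ gives $\lambda_2\le\norm{\bv Z}^2$. Let $t=2\sqrt{\log d}$, and note that $t/\sqrt n=wt/\sqrt d=o(w\delta^2)$. By the first fact, with probability $1-o(1)$,
\begin{equation}\label{eq:edge}
\norm{\bv Z}^2/n\le(1+w)^2+o(w\delta^2).
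\end{equation}

We next bound $\lambda_1$ from below. The matrix $\bv U^\top\ma\bv V$ is the bidiagonal matrix $\bv U^\top\bv{ZV}$ with its $(1,1)$ entry multiplied by $\sqrt{1+\beta}$. Let $\ell=\lceil\sqrt d\rceil$. Let $\bv J\in\R^{\ell\times d}$ be upper bidiagonal with diagonal $(\sqrt{1+\beta},1,\dots,1)$ and all $\ell$ superdiagonal entries equal to $w$. A $\chi_k$ variable has mean in $[\sqrt{k-1},\sqrt k]$ and is within $t$ of its mean except with probability $2e^{-t^2/2}$. So with probability $1-o(1)$, the first $\ell$ rows of $\bv U^\top\ma\bv V$ are within $O(t)$ of $\sqrt n\,\bv J$ in spectral norm.

Let $\rho=1/(1+\delta)$ and $y=(1,\rho,\dots,\rho^{\ell-1})$, so that $1\le\norm y^2\le1/(1-\rho^2)$. Expanding,
\[
\norm{\bv J^\top y}^2=\beta+(1+w^2+2w\rho)\norm y^2-2w\rho^{2\ell-1}.
\]
Since $\beta=w/\rho$ and $\rho^{2\ell-1}=o(\delta^2)$,
\[
\norm{\bv J}^2\ge1+w^2+w(\rho+1/\rho)-o(w\delta^2)=(1+w)^2+\frac{w\delta^2}{1+\delta}-o(w\delta^2).
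\]
The same lower bound holds for $\lambda_1/n$, because $t/\sqrt n=o(w\delta^2)$. In particular $\lambda_1\ge n$. Comparing with \eqref{eq:edge} and using $(1+w)^2\le4$, we get $\lambda_1\ge(1+2g_0)\norm{\bv Z}^2$ for large $d$. Hence $\gap\ge2g_0/(1+2g_0)\ge g_0$.

Finally, if $\norm{\ma x}^2\ge(1-g_0)\lambda_1$, then \eqref{eq:overlap} gives $\theta^2(v^\top x)^2\ge(1-g_0)(1+2g_0)-1\ge g_0/2$. That is, $(v^\top x)^2\ge\delta^2d/(20(1+\delta))$.
\end{proof}

\subsection{Potential Function}\label{sec:info}

Fix a deterministic algorithm that makes $T\le nd$ measurements $z_t=\langle\bv Q_t,\ma\rangle$ of the matrix \eqref{eq:spike}. By Gram--Schmidt we may assume that $\bv Q_1,\dots,\bv Q_T$ are orthonormal, replacing any redundant measurement by a new one. Define
\[
\mGamma_t=\frac1n\sum_{s\le t}\bv Q_s^\top\bv Q_s\in\R^{d\times d},\qquad\Psi_t=\E\,v^\top\mGamma_tv.
\]
By Bessel's inequality, $x^\top\mGamma_tx=\frac1n\sum_{i=1}^n\sum_{s\le t}\langle\bv Q_s,e_ix^\top\rangle^2\le\norm x^2$. Therefore
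\begin{equation}\label{eq:gamma}
0=\mGamma_0\preceq\mGamma_1\preceq\dots\preceq\mGamma_T\preceq\mI,\qquad\tr\mGamma_t=t/n.
\end{equation}
The next lemma says that the algorithm cannot name a matrix of small trace that captures much more of $v$ than $\mGamma_t$ already does.

\begin{lemma}[Information Bound]\label{lem:info}
Let $d$ be large. Let $\bv W$ be a function of $z_1,\dots,z_t$ with $0\preceq\bv W\preceq\mI$ and $\tr\bv W\le k$. Then
\[
\E\,v^\top\bv Wv\le(1+4\delta)\Psi_t+k\log d.
\]
\end{lemma}
\begin{proof}
Let $z=(z_1,\dots,z_t)$. Let $\mathcal P$ be the joint law of $(v,z)$. Let $\mathcal P_0$ be the law under which $v$ is uniform on $\{\pm1\}^d$ and $z$ is an independent standard Gaussian vector. We first bound the Kullback--Leibler divergence between them.

Condition on $u$, $v$ and $z_1,\dots,z_{s-1}$. Then $\bv Q_s$ is a fixed unit vector orthogonal to the directions in which $\bv G$ has been observed. So $z_s$ is Gaussian with mean $\theta u^\top\bv Q_sv$ and variance $1$. Given $(u,v)$, the density of $z$ relative to the standard Gaussian is therefore $\exp(b^\top u-\frac12u^\top\mLambda u)$, where
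\[
b=\theta\sum_{s\le t}z_s\bv Q_sv,\qquad\mLambda=\theta^2\sum_{s\le t}\bv Q_svv^\top\bv Q_s^\top
\]
are functions of $(v,z)$. By Bessel's inequality, $y^\top\mLambda y=\theta^2\sum_s\langle\bv Q_s,yv^\top\rangle^2\le\beta\norm y^2$. Also $\tr\mLambda=\theta^2n\,v^\top\mGamma_tv$.

By Bayes' rule, given $(v,z)$ the vector $u$ is Gaussian with covariance $(\mI+\mLambda)^{-1}$ and mean $\bar u=(\mI+\mLambda)^{-1}b$. Since $n=\E\norm u^2=\E\norm{\bar u}^2+\E\tr(\mI+\mLambda)^{-1}$, and $\frac x{1+x}\le\log(1+x)\le x$ for $x\ge0$,
\begin{equation}\label{eq:mean}
\E\norm{\bar u}^2=\E\tr\big[\mLambda(\mI+\mLambda)^{-1}\big]\le\E\log\det(\mI+\mLambda)\le\E\tr\mLambda=\theta^2n\Psi_t.
\end{equation}
Integrating the density above over $u$ gives
\[
\frac{d\mathcal P}{d\mathcal P_0}=\det(\mI+\mLambda)^{-1/2}\exp\left(\tfrac12\bar u^\top(\mI+\mLambda)\bar u\right).
\]
Using \eqref{eq:mean}, $\mLambda\preceq\beta\mI$ and $\beta\theta^2n=(1+\delta)^2$, we obtain
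\begin{equation}\label{eq:kl}
2\,\mathrm{KL}(\mathcal P\,\|\,\mathcal P_0)=\E\left[\norm{\bar u}^2-\log\det(\mI+\mLambda)+\bar u^\top\mLambda\bar u\right]\le\beta\,\E\norm{\bar u}^2\le(1+\delta)^2\Psi_t.
\end{equation}

Now let $\rho=1/(1+\delta)$ and let $h\in\R^d$ be standard Gaussian. For fixed $\bv W$ and uniform $v$, the bound $\cosh x\le e^{x^2/2}$ gives
\[
\E_ve^{\rho v^\top\bv Wv/2}=\E_h\E_ve^{\sqrt\rho\,h^\top\bv W^{1/2}v}\le\E_he^{\rho h^\top\bv Wh/2}=\det(\mI-\rho\bv W)^{-1/2}\le(1-\rho)^{-k/2}.
\]
The last step uses $1-\rho x\ge(1-\rho)^x$ on $[0,1]$. Under $\mathcal P_0$ the matrix $\bv W$ is independent of $v$. So the Donsker--Varadhan inequality $\E_{\mathcal P}X\le\mathrm{KL}(\mathcal P\|\mathcal P_0)+\log\E_{\mathcal P_0}e^X$, with $X=\rho v^\top\bv Wv/2$, and \eqref{eq:kl} give
\[
\E\,v^\top\bv Wv\le(1+\delta)^3\Psi_t+(1+\delta)k\log(1+1/\delta).
\]
The lemma follows from $d^{-1/5}\le\delta\le1/100$.
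\end{proof}

To use this we need a quantitative form of the fact that nested projections at distance less than one are equal.

\begin{lemma}[Nested Near-Projections]\label{lem:nested}
If $0\preceq\mGamma\preceq\mGamma'\preceq\mI$ and $\mGamma'-\mGamma\preceq\frac12\mI$, then
\[
\mGamma'-\mGamma\preceq4(\mGamma-\mGamma^2)+4(\mGamma'-\mGamma'^2).
\]
\end{lemma}
\begin{proof}
Let $\bv N=\mGamma'-\mGamma$, $\bv X=\mI-\bv N$ and $\bv Y=\mI-\mGamma-\mGamma'$. Then $\bv X-\bv Y=2\mGamma\succeq0$ and $\bv X+\bv Y=2(\mI-\mGamma')\succeq0$. So $\bv K=\bv X^{-1/2}\bv Y\bv X^{-1/2}$ has norm at most $1$. As $\bv X\preceq\mI$, we get $\bv Y^2=\bv X^{1/2}\bv{KXK}\bv X^{1/2}\preceq\bv X$. Using $(\mGamma+\mGamma')^2+\bv N^2=2\mGamma^2+2\mGamma'^2$,
\[
0\preceq\bv X-\bv Y^2=2(\mGamma-\mGamma^2)+2(\mGamma'-\mGamma'^2)-(\bv N-\bv N^2).
\]
Finally, $\bv N-\bv N^2\succeq\bv N/2$.
\end{proof}

\begin{theorem}[Lower Bound for the Spiked Model]\label{thm:spiked}
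Any randomized algorithm that makes at most $\frac{n\log d}{1500\,\delta}$ adaptive linear measurements of the matrix \eqref{eq:spike} returns a $g_0$ approximate top eigenvector with probability $o(1)$.
\end{theorem}
\begin{proof}
Fix the random seed and assume that exactly $T=\lfloor\frac{n\log d}{1500\delta}\rfloor$ measurements are made. For large $d$ we have $2n\le T\le nd$. By \eqref{eq:gamma}, Lemma~\ref{lem:info} applies to $\bv W=2\mGamma_t-\mGamma_t^2$ with $k=2T/n$. Subtracting $\Psi_t$ from both sides gives
\[
\E\,v^\top(\mGamma_t-\mGamma_t^2)v\le4\delta\Psi_t+\frac{2T}n\log d.
\]
Let $s\le t\le s+n/2$. Then $\mGamma_t-\mGamma_s$ is positive semidefinite with trace at most $1/2$, so Lemma~\ref{lem:nested} applies. Since $\Psi_s\le\Psi_t$,
\[
\Psi_t-\Psi_s\le32\delta\Psi_t+\frac{16T}n\log d,
\qquad\text{and hence}\qquad
\Psi_t\le e^{48\delta}\left(\Psi_s+\frac{16T}n\log d\right).
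\]
We reach $\Psi_T$ from $\Psi_0=0$ in at most $3T/n$ such steps. Therefore
\[
\Psi_T\le48\left(\frac Tn\right)^2e^{144\delta T/n}\log d=O\big(d^{2/5}\cdot d^{1/10}\log^3d\big).
\]
Let $x$ be the unit vector returned. Lemma~\ref{lem:info} with $\bv W=xx^\top$ gives $\E(v^\top x)^2=O(d^{1/2}\log^3d)$. Since $\delta^2d\ge d^{3/5}$, Markov's inequality shows that $(v^\top x)^2\ge\delta^2d/21$ has probability $o(1)$. These bounds are uniform over seeds, so Lemma~\ref{lem:spectrum} completes the proof.
\end{proof}

\subsection{Consequences}\label{sec:consequences}

\begin{theorem}[Measurement Lower Bound]\label{thm:lower}
There are constants $c,r_0>0$ such that the following holds. Let $n,d\ge r\ge r_0$ be integers, let $D=\max\{n,d\}$, and let $0<g\le10^{-5}\sqrt{r/D}$. Suppose a randomized algorithm makes at most $T$ adaptive linear measurements. Suppose that for every $\ma\in\R^{n\times d}$ with $\sr(\ma)\le r$ and $\gap\ge g$, it returns a $g$ approximate top eigenvector with probability at least $1/2$. Then
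\[
T\ge c\cdot\min\left\{\frac{D^{3/4}r^{1/4}}{\sqrt g},\ Dr^{1/5}\right\}\cdot\log r.
\]
\end{theorem}
\begin{proof}
Draw a $D\times r$ matrix $\ma_0$ from \eqref{eq:spike}, with $w=\sqrt{r/D}$ and $\delta=\max\{\sqrt{10g/w},r^{-1/5}\}$. For large $r_0$ we have $\delta\le1/100$. Also $g\le g_0$ and $\sr(\ma_0)\le r$. By Lemma~\ref{lem:spectrum}, $\ma_0$ has gap at least $g$ with probability $1-o(1)$.

If $n\ge d$, run the algorithm on $\ma_0$ padded with zero columns. Dropping the padded coordinates of the output and normalizing does not lower its Rayleigh quotient. If $n<d$, run it on $\ma_0^\top$ padded with zero rows. From its output $x$, another $r$ measurements give $x'=\ma_0^\top x/\norm{\ma_0^\top x}$, and $\norm{\ma_0x'}\ge x^\top\ma_0x'=\norm{\ma_0^\top x}$.

In both cases $T+r$ measurements give a $g_0$ approximate top eigenvector for $\ma_0$ with probability $1/2-o(1)$. Theorem~\ref{thm:spiked} gives $T+r>\frac{D\log r}{1500\delta}$. Since $r\le D$, the claim follows for large $r_0$.
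\end{proof}

For $r^{-2/5}\le g\sqrt{D/r}\le10^{-5}$, Theorems~\ref{thm:meas} and~\ref{thm:lower} show that the measurement complexity is $D^{3/4}r^{1/4}/\sqrt g$ up to logarithmic factors. We record two special cases.

\paragraph{Products with submatrices.} Consider algorithms that access $\ma$ only by multiplying vectors, on either side, by submatrices with at least $r$ rows and $r$ columns, and charge each product the number of entries in its submatrix. This class contains Lanczos and SVRG with batches of $r$ rows. It also contains our algorithm, with norms estimated as in Theorem~\ref{thm:meas} and small submatrices enlarged. A product of cost $C$ returns at most $C/r$ numbers. So on $n\times r$ inputs with $N=nr$ entries and $r^{-2/5}\le g\sqrt{n/r}\le10^{-5}$, the total cost is
\[
\Omega\left(r\cdot\frac{n^{3/4}r^{1/4}}{\sqrt g}\log r\right)=\Omega\left(\frac{N^{3/4}r^{1/2}}{\sqrt g}\log r\right).
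\]
This matches Theorem~\ref{thm:main} up to logarithmic factors.

\paragraph{Finite sums.} Let $g\le10^{-5}/\sqrt k$, let $d\ge g^{-5/2}$ be large, and take $n=kd$ and $\delta=(10g\sqrt k)^{1/2}$ in \eqref{eq:spike}. Split $\ma$ into $d\times d$ blocks, so that $\mSigma=\sum_{i=1}^k\ma_i^\top\ma_i$. Since $k\le d$, the Gaussian norm bound and Lemma~\ref{lem:spectrum} give $\norm{\ma_i^\top\ma_i}\le9(1+\beta)d\le19\lambda_1/k$ for all $i$, with probability $1-o(1)$. A product $\ma_i^\top\ma_ix$ costs $2d$ measurements. By Theorem~\ref{thm:spiked}, any randomized algorithm needs $\Omega(k^{3/4}\log d/\sqrt g)$ such products to find a $g$ approximate top eigenvector. This holds even though every summand is positive semidefinite with norm $O(\lambda_1/k)$.

\end{document}
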